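# Efficient Dating of a Mean Shift under Long Memory and Anti-Persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a shift in the mean of a stationary Gaussian time series can be dated when the memory parameter $d\in(-1/2,1/2)$ and all other parameters are unknown. We derive the limit distribution of the exact maximum likelihood estimator (MLE) of the date, the limit experiment, and the local asymptotic minimax bound. For small shifts, all three are governed by a fractional Brownian motion with Hurst index $1/2-d$, whereas the known limits for CUSUM and rank estimators have index $1/2+d$. A feasible Pitman-type estimator attains the bound. For small shifts it does so without a correct model for the short-run dynamics. The date may be arbitrarily close to either end of the sample, and the MLE finds the break with the asymptotically minimax probability at every signal strength. Under long memory, least squares dating is inefficient by a factor that diverges as $d\to1/2$.

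## 1 Introduction

Level shifts and strong serial dependence appear together in river flows, temperature records and inflation rates (Betken, 2017; Rachinger, 2011). In these applications the date of a shift is often the parameter of interest. The dependence is usually described by a spectral density that behaves like $|\omega|^{-2d}$ near zero. Positive $d$ gives long memory and negative $d$ gives anti-persistence.

For independent data the dating problem is well understood. Hinkley (1970) found the limit distribution of the MLE. Ibragimov and Has'minskii (1981) showed that Bayes estimators are efficient in discontinuous models of this kind. Verzelen et al. (2023) identified $\sqrt{2\log\log n}$ as the critical signal strength. Under short memory, Bai (1994) obtained the limit distribution of the least squares (LS) estimator, and Shiohama et al. (2003) treated likelihood and Bayes estimators with circular ARMA errors. Keshavarz et al. (2018) studied likelihood ratio tests under summable autocovariances and under infill sampling.

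Under long memory, the literature has concentrated on estimators that ignore the dependence. Horváth and Kokoszka (1997) showed that CUSUM estimators converge to the maximizer of a fractional Brownian motion (fBm) with index $1/2+d$ and a triangular drift. Betken (2017) proved the analogue for a Wilcoxon estimator. Related results are due to Kuan and Hsu (1998), Wang (1999), Lavielle and Moulines (2000) and Ben Hariz et al. (2007). Rachinger (2011) proved rate-$n$ consistency of the estimated break fraction in a fractional model. Mishra and Prakasa Rao (2014) considered the switching time of a continuously observed fractional diffusion with known Hurst index. To our knowledge, for a time series with unknown $d\neq0$, neither the limit distribution of the MLE nor a sharp efficiency bound has been obtained. It has therefore remained open whether the existing estimators can be improved. One might expect little gain, since the sample mean has efficiency above $0.98$ for all $d\in(0,1/2)$ (Adenstedt, 1974; Samarov and Taqqu, 1988).

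We settle these questions for Gaussian errors and every $|d|<1/2$. Our contribution has three parts. First, we find the probability that the joint exact MLE locates the break, prove that it is minimax, and derive the limit distribution whenever this probability tends to one. No trimming of the candidate dates is needed. Second, we identify the limit experiment and construct an estimator that attains its minimax bound. For small shifts, this experiment is the one known from cusp location problems (Ibragimov and Has'minskii, 1981; Dachian et al., 2018). Third, we show that the gain over LS is large. At $d=0.3$, intervals of very high coverage centered at the LS estimator must be at least about $7.5$ times as long as those centered at the MLE.

The proofs compare Toeplitz matrices in the Loewner order, as in Dahlhaus (1989) and Lieberman et al. (2012). For a constant mean, Takabatake et al. (2025) use such comparisons to bound the effect of estimated covariance parameters on the generalized least squares mean. Lemma B.5 below is a counterpart that is uniform over all step vectors. The geometry of these vectors is obtained from variational inequalities, so no expansion of the inverse covariance matrix is required.

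Section 2 states the results, Section 3 gives examples, and Section 4 concludes. Appendix A proves the theorems from the lemmas in Appendix B.

## 2 Exact MLE of the Break Date and Its Asymptotic Properties

### 2.1 Notation and Estimators

Let $\Theta\subset\mathbb R^p$ be compact and let $f_\theta$, $\theta\in\Theta$, be even spectral densities on $[-\pi,\pi]$. Put $\gamma_\theta(h)=\int_{-\pi}^\pi e^{ih\omega}f_\theta(\omega)\,d\omega$ and $\Sigma_\theta=(\gamma_\theta(s-t))_{s,t\le n}$, and let $p_\theta$ be the density of $\mathcal N(0,\Sigma_\theta)$. Write $\mathbf 1$ for the vector of ones. For $1\le j\le n-1$, put $s_j=(1\{t>j\})_{t\le n}$ and $N_j=\min(j,n-j)$. We observe
$$X=\mu\mathbf 1+\delta s_k+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\Sigma_{\theta_0}).$$
The value $\theta_0$ is fixed, while $\mu$, $\delta$ and $k$ may depend on $n$ in any way. The subscript $\theta$ is omitted when $\theta=\theta_0$.

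The exact MLE $(\hat\theta,\hat\mu,\hat\delta,\hat k)$ maximizes $p_\theta(X-\mu\mathbf 1-\delta s_j)$ over $\Theta\times\mathbb R^2\times\{1,\dots,n-1\}$. Define
$$Q_\theta=\Sigma_\theta^{-1}-\frac{\Sigma_\theta^{-1}\mathbf 1\mathbf 1^\top\Sigma_\theta^{-1}}{\mathbf 1^\top\Sigma_\theta^{-1}\mathbf 1},\qquad \langle v,w\rangle_\theta=v^\top Q_\theta w,\qquad T_\theta(j)=\frac{\langle s_j,X\rangle_\theta}{\|s_j\|_\theta}.$$
Here $\|v\|_\theta^2=\langle v,v\rangle_\theta=\min_z(v-z\mathbf 1)^\top\Sigma_\theta^{-1}(v-z\mathbf 1)$. The Euclidean norm is written $|\cdot|$. After maximization over $(\mu,\delta)$, the log-likelihood equals
$$-\tfrac12\log\det(2\pi\Sigma_\theta)-\tfrac12\|X\|_\theta^2+\tfrac12T_\theta(j)^2.$$
With $T=T_{\hat\theta}$, the MLE of the date and our Pitman-type estimator are
$$\hat k\in\arg\max_jT(j)^2,\qquad \tilde k=\frac{\sum_{j\in\hat W}j\,e^{T(j)^2/2}}{\sum_{j\in\hat W}e^{T(j)^2/2}},\qquad \hat W=\{j:|j-\hat k|\le N_{\hat k}/4\}.\tag{1}$$

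### 2.2 Consistency and Limit Distribution

**Assumption 1.** There are constants $C$, $c_0>0$ and $\bar d\in(0,1/2)$, and a function $d:\Theta\to[-\bar d,\bar d]$, such that for all $\theta,\theta'\in\Theta$ and $0<|\omega|\le\pi$:

1. $C^{-1}|\omega|^{-2d(\theta)}\le f_\theta(\omega)\le C|\omega|^{-2d(\theta)}$;
2. $|\log f_\theta(\omega)-\log f_{\theta'}(\omega)|\le C|\theta-\theta'|\log(2\pi/|\omega|)$;
3. $f(\omega)\sim c_0|\omega|^{-2d}$ as $\omega\to0$, where $d=d(\theta_0)$.

**Assumption 2.** The point $\theta_0$ is interior to $\Theta$, and $f_\theta=f$ almost everywhere only if $\theta=\theta_0$. For $\omega\ne0$, the map $\theta\mapsto f_\theta(\omega)$ is differentiable at $\theta_0$. The matrix $\int\partial_\theta\log f\,(\partial_\theta\log f)^\top d\omega$ is nonsingular.

No smoothness in $\omega$ is required. Let $\Phi$ be the standard normal distribution function and set
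$$K=\tfrac12-d,\qquad A_n=|\delta|\,\|s_k\|,\qquad b_n=\sqrt{2\log\log n}.$$
The signal strength $A_n$ is of exact order $|\delta|N_k^K$ by Lemma B.2. For white noise it is the energy used by Verzelen et al. (2023).

**Theorem 2.1.** *Under Assumptions 1 and 2, the following hold.*

*(i) For every sequence $(\mu,\delta,k)$, $\ \mathbb P(|\hat\theta-\theta_0|\le(\log n)^{-2})\to1$.*

*(ii) For every sequence $(\mu,\delta,k)$,*
$$\mathbb P(|\hat k-k|\le N_k/2)=\Phi(A_n-b_n)+o(1).$$

*(iii) For any $a_n\ge0$ and any estimator $\check k$, even one that uses $\theta_0$,*
$$\inf_{(\mu,\delta,k):\,A_n=a_n}\mathbb P(|\check k-k|\le N_k/2)\le\Phi(a_n-b_n)+o(1).$$

The proof is in Sections A.1 and A.3. To describe the limit distribution, put
$$V(m)=\frac1{4\pi^2}\int_{-\pi}^\pi\frac{\sin^2(m\omega/2)}{\sin^2(\omega/2)}\frac{d\omega}{f(\omega)},\qquad \mathcal I=\frac1{2\pi c_0\,\Gamma(2-2d)\cos\pi d}.$$
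Then $V(m)\sim\mathcal Im^{2K}$; see (B.2). We distinguish two regimes.

- **Small shift:** $\delta\to0$. Put $r_n=(\mathcal I\delta^2)^{-1/(2K)}$, $\mathbb U=\mathbb R$ and $\nu(u)=|u|^{2K}$.
- **Fixed shift:** $\delta\to\delta_0\ne0$. Put $r_n=1$, $\mathbb U=\mathbb Z$ and $\nu(u)=\delta_0^2V(|u|)$.

Let $B$ be the centered Gaussian process on $\mathbb U$ with $B(0)=0$ and $\mathrm{Var}(B(u)-B(u'))=\nu(u-u')$. For small shifts, $B$ is a two-sided fBm with index $K$. For fixed shifts, its increments have spectral density $\delta_0^2/(4\pi^2f)$. Define
$$Z(u)=B(u)-\tfrac12\nu(u),\qquad \xi=\arg\max_{\mathbb U}Z,\qquad \zeta=\frac{\int_{\mathbb U}u\,e^{Z(u)}du}{\int_{\mathbb U}e^{Z(u)}du},$$
where integrals over $\mathbb Z$ are sums. Section A.4 shows that $\xi$ and $\zeta$ are well defined and proves the next result.

**Theorem 2.2.** *Suppose that Assumptions 1 and 2 hold and $A_n-b_n\to\infty$. In both regimes,*
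$$r_n^{-1}(\hat k-k,\ \tilde k-k)\Rightarrow(\xi,\zeta).$$
*If instead $|\delta|\to\infty$, then $\mathbb P(\hat k=k)\to1$.*

**Remark 2.1.** The condition $A_n-b_n\to\infty$ is sharp for the MLE. If $A_n\to\infty$, then $r_n=o(N_k)$ in both regimes. By Theorem 2.1(ii), $(\hat k-k)/r_n$ is then tight only if $A_n-b_n\to\infty$.

### 2.3 Limit Experiment and Asymptotic Efficiency

Let $\mathbb P_j$ be the law of $X$ when the date is $j$ and $(\theta_0,\mu,\delta)$ are unchanged. The local risk of an estimator is
$$R_{n,M}(\check k)=\max_{|j-k|\le Mr_n}\mathbb E_j\min\{r_n^{-2}(\check k-j)^2,\ 4M^2\}.$$

**Theorem 2.3.** *Suppose that Assumption 1 holds and $A_n\to\infty$. In both regimes, the following hold.*

*(i) Under $\mathbb P_k$, the process $u\mapsto\log(d\mathbb P_{k+\lfloor ur_n\rfloor}/d\mathbb P_k)$ converges weakly to $Z$, uniformly on compact sets.*

*(ii) Every estimator, even one that uses $(\theta_0,\mu,\delta)$, satisfies*
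$$\lim_{M\to\infty}\liminf_{n\to\infty}R_{n,M}(\check k)\ge\mathbb E\zeta^2.$$

*(iii) Under the conditions of Theorem 2.2,*
$$\lim_{M}\lim_nR_{n,M}(\tilde k)=\mathbb E\zeta^2<\infty,\qquad \lim_M\lim_nR_{n,M}(\hat k)=\mathbb E\zeta^2+\mathbb E(\xi-\zeta)^2.$$
*For small shifts, the last term is strictly positive.*

The proof is in Section A.5. Thus $\tilde k$ is efficient, and nothing is lost by estimating $(\theta_0,\mu,\delta)$. For small shifts, the model only needs to be correct near frequency zero, as Section A.6 shows.

**Theorem 2.4.** *Let $\{f_\theta\}$ be a working model satisfying Assumption 1. Let $\varepsilon$ be centered, stationary and Gaussian with spectral density $g$, where $g/f$ is bounded above and away from zero and tends to one as $\omega\to0$. Compute (1) with $T=T_{\check\theta}$, where $\check\theta\in\Theta$ is any estimator with the property in Theorem 2.1(i). If $\delta\to0$ and $A_n/b_n\to\infty$, then*
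$$r_n^{-1}(\hat k-k,\ \tilde k-k)\Rightarrow(\xi,\zeta),$$
*and $\tilde k$ attains the bound of Theorem 2.3(ii) for the model in which $g$ is known.*

**Remark 2.2.** One may take $f_\theta(\omega)=c|2\sin(\omega/2)|^{-2d}$ with $\theta=(d,c)$. To construct $\check\theta$, start from any shift-invariant estimator that converges at a polynomial rate when there is no break, such as a local Whittle estimator under the usual second-order conditions (Robinson, 1995). Apply it to each third of the sample, take the coordinatewise median, and project onto $\Theta$. At least two of the three subsamples contain no break, so the required property holds for all $(\mu,\delta,k)$.

### 2.4 Comparison with Least Squares

Let $\hat k^{\mathrm{LS}}$ minimize $\mathrm{RSS}(j)=\min_{\mu,\delta}|X-\mu\mathbf 1-\delta s_j|^2$, and define
$$\varkappa(d)=\frac{\Gamma(1+d)}{\Gamma(1+2d)\,\Gamma(1-d)\cos^2\pi d}.$$

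**Theorem 2.5.** *Under the conditions of Theorem 2.2, let $0<d<1/2$ and $\delta\to0$. Then $\varkappa(d)>1$ and, as $x\to\infty$,*
$$\limsup_n\mathbb P(|\hat k-k|>xr_n)\le\exp\Big\{-(1+o(1))\frac{x^{2K}}8\Big\},$$
$$\liminf_n\mathbb P(|\hat k^{\mathrm{LS}}-k|>xr_n)\ge\exp\Big\{-(1+o(1))\frac{x^{2K}}{8\varkappa(d)}\Big\}.$$

The proof is in Section A.7. As the asymptotic coverage tends to one, a fixed-width interval centered at $\hat k^{\mathrm{LS}}$ must therefore be at least $\varkappa(d)^{1/(1-2d)}-o(1)$ times as long as one centered at $\hat k$. The table evaluates this limiting factor.

| $d$ | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|
| $\varkappa(d)$ | 1.07 | 1.36 | 2.24 | 6.70 |
| $\varkappa(d)^{1/(1-2d)}$ | 1.09 | 1.67 | 7.51 | $1.3\times10^4$ |

## 3 Examples

### 3.1 Gaussian ARFIMA Errors

Let
$$f_\theta(\omega)=\frac{\sigma^2}{2\pi}\,|2\sin(\omega/2)|^{-2d}\,\frac{|\psi(e^{i\omega})|^2}{|\phi(e^{i\omega})|^2},\qquad \phi(0)=\psi(0)=1.$$
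Take a compact $\Theta$ on which $\sigma>0$, $|d|<1/2$, and the polynomials $\phi,\psi$ have no zeros in the closed unit disc. Then $\log f_\theta(\omega)+2d\log|\omega|$ is bounded and Lipschitz in $\theta$, uniformly in $\omega$, so Assumption 1 holds. Assumption 2 holds at interior points where $\phi$ and $\psi$ are coprime and of full degree. For small shifts,
$$r_n=\Big\{\frac{\sigma^2\psi(1)^2}{\delta^2\phi(1)^2}\,\Gamma(2-2d)\cos\pi d\Big\}^{1/(1-2d)}.$$
For fixed shifts, the increments of $B$ form an ARFIMA process with memory parameter $-d$ and with $\phi$ and $\psi$ interchanged.

### 3.2 Fractional Gaussian Noise

For $\theta=(H,\sigma)$ in a compact subset of $(0,1)\times(0,\infty)$,
$$f_\theta(\omega)=\frac{\sigma^2\Gamma(2H+1)\sin\pi H}{\pi}\,(1-\cos\omega)\sum_{l\in\mathbb Z}|\omega+2\pi l|^{-1-2H}.$$
Factoring out the term $l=0$ verifies Assumption 1 with $d=H-1/2$. The behavior at zero identifies $\theta$. Moreover, $\partial_H\log f$ is unbounded while $\partial_\sigma\log f$ is a nonzero constant, so Assumption 2 holds at interior points. For small shifts,
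$$r_n=\{\sigma^2\delta^{-2}\,\Gamma(2H+1)\Gamma(3-2H)\sin^2\pi H\}^{1/(2-2H)},$$
and the limiting fBm has index $1-H$.

## 4 Conclusion

We have obtained the limit distribution of the exact MLE of a break date, the exact signal strength it requires, and an attainable efficiency bound, for all $|d|<1/2$. The information about the date is determined by the reciprocal of the spectral density. Least squares does not use this information, and under long memory it loses far more for the date than for the mean. Our results concern one break, Gaussian errors and a fixed $\theta_0$. Multiple breaks, non-Gaussian errors and the noninvertible range $d\le-1/2$ are not covered.

## A Appendix: Proofs of the Theorems

Throughout, $n$ is large and $c,C$ are positive constants that do not depend on $(n,\mu,\delta,k)$. By symmetry we take $\delta\ge0$. We write $A,b,r$ for $A_n,b_n,r_n$, and put
$$e_j=s_j/\|s_j\|,\qquad \rho_j=\langle e_j,e_k\rangle,\qquad \Delta_j=\|e_j-e_k\|,\qquad W=\{j:|j-k|\le N_k/2\}.$$
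Let $Y(v)=\langle v,\varepsilon\rangle$ and $G(j)=Y(e_j)$. Since $Q\Sigma Q=Q$, we have $\mathrm{Cov}(Y(v),Y(w))=\langle v,w\rangle$. A *block* is a nonempty set of the form $\{j\le n/2:2^l\le N_j<2^{l+1}\}$ or $\{j>n/2:2^l\le N_j<2^{l+1}\}$. The number of blocks is of order $\log n$.

We use the inequalities of Borell, Dudley and Slepian, the Cameron–Martin theorem and the Gaussian large deviation lower bound (Lifshits, 1995). In particular, let $U$ be a centered Gaussian process on an interval of length $m$ in $\mathbb Z$ or $\mathbb R$, with $\mathrm{Var}(U_i-U_j)\le\sigma^2|i-j|^{2K}$. Dudley's bound gives
$$\mathbb E\sup_{i,j}|U_i-U_j|\le C\sigma m^K.\tag{A.1}$$

### A.1 Proof of Theorem 2.1(i)

We use the Hellinger affinity method of Le Cam (1973), and treat the fitted mean as a perturbation of rank at most three.

**Step 1: identification.** There are $h_0$ and $c$ such that
$$\max_{0\le h\le h_0}|\gamma_\theta(h)-\gamma(h)|\ge c|\theta-\theta_0|\qquad(\theta\in\Theta).\tag{A.2}$$
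Indeed, by (B.4) and dominated convergence, each $\gamma_\theta(h)$ is continuous in $\theta$ and differentiable at $\theta_0$. If $u$ is orthogonal to all the gradients, then $u^\top\partial_\theta f=0$ almost everywhere, so $u=0$ by Assumption 2. Finitely many gradients therefore span $\mathbb R^p$, which gives (A.2) near $\theta_0$. Identifiability and compactness give it elsewhere.

**Step 2: eigenvalues.** Fix $\theta$ in $\Theta_n=\{\theta\in\Theta:|\theta-\theta_0|>(\log n)^{-2}\}$. Let $\lambda_i$ be the eigenvalues of $\Omega=\Sigma^{-1/2}\Sigma_\theta\Sigma^{-1/2}$. Let $q$ be the number of them with $|\lambda_i-1|>\tau$, where $\tau=c_1(\log n)^{-2}$.

Splitting the spectral decomposition of $\Omega-I$ accordingly gives $\Sigma_\theta-\Sigma=E_1+E_2$. The matrix $E_1$ has nuclear norm at most $\tau\,\mathrm{Tr}\,\Sigma$ and operator norm at most $\tau\|\Sigma\|_{\mathrm{op}}$. The matrix $E_2$ has rank $q$ and, by Lemma B.1(i), operator norm at most $Cn^{2\bar d}$. Taking the trace against the $h$-th power of the shift matrix yields
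$$(n-h)\,|\gamma_\theta(h)-\gamma(h)|\le\tau n\gamma(0)+Cqn^{2\bar d}.$$
For small $c_1$, (A.2) gives $q\ge cn^{1-2\bar d}(\log n)^{-2}$. Every factor below is at most one, and $q$ of them are at most $e^{-c\tau^2}$. Hence
$$\prod_i\Big(\frac{2\sqrt{\lambda_i}}{1+\lambda_i}\Big)^{1/2}\le\exp\{-cn^{1-2\bar d}(\log n)^{-6}\}.\tag{A.3}$$

**Step 3: the fitted mean.** Let $L_j(\theta)$ be the maximum of $\log p_\theta(\varepsilon-v)$ over $v\in\mathrm{span}(\mathbf 1,s_j,s_k)$. The definition of the MLE gives
$$L_{\hat k}(\hat\theta)\ge\log p_{\theta_0}(\varepsilon).\tag{A.4}$$
We can write $L_j(\theta)=-\frac12\log\det(2\pi\Sigma_\theta)-\frac12\varepsilon^\top\Sigma^{-1/2}R\,\Sigma^{-1/2}\varepsilon$, where $0\le R\le\Omega^{-1}$ and $\Omega^{-1}-R$ has rank at most three. By Lemma B.1(i),
$$\frac{\det(I+\Omega^{-1})}{\det(I+R)}\le(1+\|\Omega^{-1}\|_{\mathrm{op}})^3\le Cn^6.$$
A Gaussian integral now gives
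$$\mathbb E\exp\Big\{\frac{L_j(\theta)-\log p_{\theta_0}(\varepsilon)}2\Big\}=(\det\Omega)^{-1/4}\det\Big(\frac{I+R}2\Big)^{-1/2}\le Cn^3\prod_i\Big(\frac{2\sqrt{\lambda_i}}{1+\lambda_i}\Big)^{1/2}.$$

Take an $n^{-5}$-net contained in $\Theta_n$ with $O(n^{5p})$ points. By (A.3) and Markov's inequality, with probability tending to one, $L_j(\theta)\le\log p_{\theta_0}(\varepsilon)-2$ for all $j$ and all net points. By Lemma B.1, moving $\theta$ by $n^{-5}$ changes every $L_j(\theta)$ by at most $Cn^{-5}(\log n)(n+n|\varepsilon|^2)=o_P(1)$. In view of (A.4), $\mathbb P(\hat\theta\in\Theta_n)\to0$. ∎

### A.2 The Likelihood near the True Date

Put $\Lambda(j)=\{T(j)^2-T(k)^2\}/2$. By Theorem 2.1(i), the expansions of Lemma B.5 apply to $T$.

**Proposition A.1.** *Suppose that $A\to\infty$.*

*(i) For $M\ge1$, with probability at least $1-C/M-o(1)$,*
$$\Lambda(j)\le-c\,\delta^2|j-k|^{2K}\quad\text{for all }j\in W\text{ with }\delta|j-k|^K\ge M.$$
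*Moreover, $\max_W\Lambda=O_P(1)$.*

*(ii) In both regimes, $\Lambda(k+\lfloor ur\rfloor)\Rightarrow Z(u)$, uniformly on compact sets.*

**Proof.** (i) Lemma B.2(i)–(ii) and the identity $1-\rho_j^2=(1+\rho_j)\Delta_j^2/2$ show that, on $W$,
$$A\Delta_j\asymp\delta|j-k|^K,\qquad 1+\rho_j\ge c.$$
Lemma B.4(i) gives $\max_W|G|=O_P(1)$. Factor $\Lambda$ as a difference of squares and apply Lemma B.5. Uniformly on $W$,
$$\Lambda(j)=\Big\{\frac{1+\rho_j}2+o_P(1)\Big\}\Big[A\{G(j)-G(k)\}-\{1+o_P(1)\}\frac{A^2\Delta_j^2}2+o_P(1)A\Delta_j\Big].\tag{A.5}$$

Consider the shell of $j\in W$ with $2^lM\le\delta|j-k|^K<2^{l+1}M$. By Lemma B.4(i), the maximum of $A|G(j)-G(k)|$ over this shell has mean at most $C2^lM$. Also $A^2\Delta_j^2\ge c4^lM^2$ there. Apply Markov's inequality and sum over $l\ge0$. With probability at least $1-C/M$, we have $A|G(j)-G(k)|\le A^2\Delta_j^2/8$ on all shells. Together with (A.5), this proves the first claim. For $\delta|j-k|^K<M$, the same bounds show that (A.5) is uniformly $O_P(1)$, which proves the second.

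(ii) Since $\delta r^K\asymp1$ and $A\asymp\delta N_k^K$, we have $r/N_k\to0$. Let $|j-k|\le Mr$. Then $\rho_j\to1$ and
$$A(e_j-e_k)=\delta(s_j-s_k)+\delta(\|s_k\|-\|s_j\|)e_j.$$
Expanding $\|s_j\|^2-\|s_k\|^2$ and using Lemma B.3, we find that, uniformly in such $j$,
$$\delta\,\big|\|s_j\|-\|s_k\|\big|\le2\delta|\langle s_j-s_k,e_k\rangle|+\delta^2\|s_j-s_k\|^2/A\to0.$$
Thus (A.5) becomes
$$\Lambda(j)=\delta Y(s_j-s_k)-\tfrac12\delta^2\|s_j-s_k\|^2+o_P(1).$$
For $i=k+\lfloor ur\rfloor$ and $j=k+\lfloor u'r\rfloor$, Lemma B.3 and (B.2) give $\delta^2\|s_i-s_j\|^2\to\nu(u-u')$, uniformly on compact sets. This identifies the drift and the finite-dimensional limits. The bound $\delta^2\|s_i-s_j\|^2\le C(|i-j|/r)^{2K}$ gives tightness, by Kolmogorov's criterion for the linearly interpolated Gaussian process. ∎

### A.3 Proof of Theorem 2.1(ii) and (iii)

Let $T_{\mathrm{in}}=\max_{j\in W}|T(j)|$ and $T_{\mathrm{out}}=\max_{j\notin W}|T(j)|$.

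**Step 1: upper bound for $T_{\mathrm{out}}$.** Call a block *near* if it meets $W$ or contains a point with $|\rho_j|>b^{-2}$. The set $W$ meets at most six blocks, so Lemma B.2(iii) shows that there are at most $Cb^4$ near blocks. By Lemma B.4(ii), the maximum of $|G|$ is $o_P(b)$ over the near blocks, and at most $b+o_P(1)$ over all blocks. Outside $W$, Lemma B.2(ii) gives $|\rho_j|\le1-c$. Lemma B.5 therefore yields, with a smaller $c$,
$$T_{\mathrm{out}}\le\max\{(1-c)A+o_P(b),\ b+2A/b^2+o_P(1)\}.\tag{A.6}$$

**Step 2: lower bound for $T_{\mathrm{out}}$.** Pick one point from each block that is not near. Join two such points $i,j$ if $|\langle e_i,e_j\rangle|>b^{-2}$. By Lemma B.2(iii), all degrees are at most $Cb^4$. Hence there is an independent set of size $m\ge cb^{-4}\log n$.

By Slepian's inequality, the maximum of $G$ over this set stochastically dominates $(1-b^{-2})^{1/2}\max_{1\le i\le m}\chi_i+\chi_0/b$, where the $\chi_i$ are independent standard normal variables. Since $\sqrt{2\log m}=b+o(1)$,
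$$T_{\mathrm{out}}\ge b-2A/b^2-o_P(1).\tag{A.7}$$

**Step 3: proof of (ii).** Passing to a subsequence, assume that $A-b\to x\in[-\infty,\infty]$. If $x=-\infty$, then $T_{\mathrm{in}}\le A+O_P(1)$ by Lemmas B.4(i) and B.5. So (A.7) gives $\mathbb P(\hat k\in W)\to0$.

Otherwise $A\to\infty$, and Proposition A.1(i) and Lemma B.5 give
$$T_{\mathrm{in}}=T(k)+o_P(1)=A+G(k)+O_P(A/\log n)+o_P(1).$$
If $x$ is finite, (A.6) and (A.7) give $T_{\mathrm{in}}-T_{\mathrm{out}}=x+G(k)+o_P(1)$. Since $G(k)$ is standard normal, $\mathbb P(\hat k\in W)\to\Phi(x)$. If $x=\infty$, then $A\ge b$ eventually and $A(1-3/b^2)-b\to\infty$. Hence (A.6) gives $T_{\mathrm{in}}-T_{\mathrm{out}}\to\infty$ in probability.

**Step 4: proof of (iii).** Consider the $m\asymp\log n$ dates $k_l=4^l\le n/2$. The events $F_l=\{|\check k-k_l|\le k_l/2\}$ are disjoint. One of them thus has probability at most $1/m$ under $\mathcal N(0,\Sigma)$. For this $l$, take $\delta=a_n/\|s_{k_l}\|$ and choose $\mu$ so that $v=\mu\mathbf 1+\delta s_{k_l}$ satisfies $v^\top\Sigma^{-1}v=a_n^2$. By the Neyman–Pearson lemma, the probability of $F_l$ under $\mathcal N(v,\Sigma)$ is at most $\Phi(a_n+\Phi^{-1}(1/m))$. Finally, $\Phi^{-1}(1/m)=-b+o(1)$. ∎

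### A.4 Proof of Theorem 2.2

In both regimes $\nu(u)\asymp|u|^{2K}$. Applying (A.1) on dyadic intervals gives $\mathbb E\sup_{|u|\ge x}|B(u)|/\nu(u)\le Cx^{-K}$. Hence $B(u)/\nu(u)\to0$ almost surely, so $Z$ attains its maximum and $\zeta$ is well defined. The maximizer is almost surely unique because $Z$ is continuous and Gaussian with nondegenerate increments (Kim and Pollard, 1990, Lemma 2.6). Since $Z(\xi)\ge Z(0)=0$, Borell's inequality also gives, as $x\to\infty$,
$$\mathbb P(|\xi|\ge x)\le\mathbb P\Big(\sup_{|u|\ge x}\frac{B(u)}{\nu(u)}\ge\frac12\Big)\le\exp\Big\{-\frac{1+o(1)}8\inf_{|u|\ge x}\nu(u)\Big\}.\tag{A.8}$$

By Theorem 2.1(ii), $\hat k\in W$ with probability tending to one. Since $\Lambda(\hat k)\ge0$, Proposition A.1(i) gives $\delta|\hat k-k|^K=O_P(1)$. This settles the case $\delta\to\infty$.

In the two regimes it gives $\hat k-k=O_P(r)=o_P(N_k)$. So, with probability tending to one,
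$$\{j:|j-k|\le N_k/8\}\subset\hat W\subset W.$$
Proposition A.1(i) also shows that
$$r^{-1}\sum_{j\in W,\ |j-k|>Mr}(1+|j-k|/r)\,e^{\Lambda(j)}$$
tends to zero in probability as $n\to\infty$ and then $M\to\infty$. The maximization and the sums in (1) may therefore be restricted to $|j-k|\le Mr$, with an error that vanishes in the same sense. Proposition A.1(ii) and the continuous mapping theorem give the joint limit. ∎

### A.5 Proof of Theorem 2.3

(i) With $v=s_j-s_k$, the log-likelihood ratio is $\delta v^\top\Sigma^{-1}\varepsilon-\frac12\delta^2v^\top\Sigma^{-1}v$. By Lemma B.2(i), the form $(s_i-s_j)^\top\Sigma^{-1}(s_i-s_j)$ lies between $\|s_i-s_j\|^2$ and $V(|i-j|)$. The last part of the proof of Proposition A.1(ii) then applies unchanged.

(ii) We follow the Bayesian argument of Ibragimov and Has'minskii (1981). Moving $k$ by at most $Mr$ changes $A$ by at most $CM^K$. Hence (i) holds around every such sequence of dates.

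Project $\check k$ onto $[k-Mr,k+Mr]$. The squared error of the projection, divided by $r^2$, is at most the truncated loss of $\check k$. So $R_{n,M}(\check k)$ is at least the Bayes risk of the posterior mean $k^*$ under the uniform prior on $\{j:|j-k|\le Mr\}$.

Let $\zeta(y,y')$ be defined like $\zeta$, with the integrals restricted to $[-y,y']$. Under $\mathbb P_j$ with $j=k+\lfloor xr\rfloor$, part (i) gives $(k^*-j)/r\Rightarrow\zeta(M+x,M-x)$. By Fatou's lemma, $\liminf_nR_{n,M}(\check k)$ is at least the average of $\mathbb E\zeta(M+x,M-x)^2$ over $x\in\mathbb U\cap[-M,M]$. As $y,y'\to\infty$, we have $\zeta(y,y')\to\zeta$ almost surely, so $\liminf\mathbb E\zeta(y,y')^2\ge\mathbb E\zeta^2$. Letting $M\to\infty$ proves (ii).

(iii) Theorem 2.2 also holds along every sequence of dates within $Mr$ of $k$. For each real $t$, the iterated limit of the risk of $\tilde k+t(\hat k-\tilde k)$ is therefore $\mathbb E\{\zeta+t(\xi-\zeta)\}^2$. By (ii), this is at least $\mathbb E\zeta^2$. Taking $t=1$ and using (A.8) gives $\mathbb E\zeta^2\le\mathbb E\xi^2<\infty$. Minimality at $t=0$ then gives $\mathbb E\zeta(\xi-\zeta)=0$, which proves both formulas.

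For small shifts, suppose that $\xi=\zeta$ almost surely. Let $h\le0$ be smooth, not identically zero, and supported in $[1,2]$. It lies in the Cameron–Martin space of $B$, so the same identity holds almost surely for $Z+h$. On the event $\{\xi\le0\}$, which has probability at least $1/2$, the paths $Z$ and $Z+h$ have the same maximizer. But on this event $\int(u-\xi)e^{Z+h}du<\int(u-\xi)e^Zdu=0$, a contradiction. ∎

### A.6 Proof of Theorem 2.4

The covariance matrix of $\varepsilon$ is now at most $C\Sigma$. All variance upper bounds therefore change only by a constant factor. Hence Lemmas B.4(i) and B.5 and Proposition A.1(i) remain valid, and the proof of Lemma B.4(ii) gives $\max_j|G(j)|=O_P(b)$. It follows that $T_{\mathrm{out}}\le(1-c)A+O_P(b)$, while $T(k)=A(1+o_P(1))$. Thus $\mathbb P(\hat k\in W)\to1$.

By the last assertion of Lemma B.3, the limiting variances in Proposition A.1(ii) are unchanged. Section A.4 now gives the limit distribution, along every sequence of dates within $Mr$ of $k$. The one-point family $\{g\}$ satisfies Assumption 1 with the same $d$ and $c_0$. Its bound in Theorem 2.3(ii) is thus $\mathbb E\zeta^2$ with the same $r$, and $\tilde k$ attains it. ∎

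### A.7 Proof of Theorem 2.5

The bound for $\hat k$ follows from Theorem 2.2 and (A.8).

**Step 1: the local LS criterion.** Put $H=1/2+d$ and $S_j=\sum_{t\le j}\varepsilon_t$. Let $B_H$ be a standard two-sided fBm. By (B.2) and Kolmogorov's criterion,
$$\frac{S_k-S_{k+\lfloor ur\rfloor}}{\delta r}\Rightarrow\sqrt\kappa\,B_H(u),\qquad \kappa=\sigma_*^2\mathcal I=\frac1{\Gamma(2+2d)\Gamma(2-2d)\cos^2\pi d}.$$
Uniformly in $|j-k|\le Mr$, the sample means before and after $j$ differ from $\mu$ and $\mu+\delta$ by $O(\delta r/N_k)+O_P(N_k^{-K})=o_P(\delta)$.

For fixed levels $m_1,m_2$, moving the split from $k$ to $j>k$ increases the sum of squares by $(m_2-m_1)\sum_{k<t\le j}(2X_t-m_1-m_2)$. The difference $\mathrm{RSS}(j)-\mathrm{RSS}(k)$ lies between the values of this expression at the levels fitted for $j$ and for $k$. The case $j<k$ is symmetric. Hence, uniformly on compact sets,
$$\frac{\mathrm{RSS}(k)-\mathrm{RSS}(k+\lfloor ur\rfloor)}{2\delta^2r}\Rightarrow\sqrt\kappa\,B_H(u)-\frac{|u|}2.$$
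For $\eta\in(0,1)$, let $O$ be the open set of $z\in C[-1,1]$ with $z(1)-\frac12>\max_{|u|\le1-\eta}\{z(u)-|u|/2\}$. Put $y=x/(1-\eta)$. The portmanteau theorem and self-similarity give
$$\liminf_n\mathbb P(|\hat k^{\mathrm{LS}}-k|>xr)\ge\mathbb P(\sqrt\kappa\,y^{-K}B_H\in O).\tag{A.9}$$

**Step 2: a Cameron–Martin shift.** Define
$$w(s)=\frac{\sin\pi d}{\pi d(1+2d)}\{s(1-s)\}^{-d},\qquad U(t)=d(1+2d)\int_0^1|t-s|^{2d-1}w(s)\,ds.$$
Clearly $U\ge0$. Also $U=1$ on $[0,1]$, by the classical identity $\int_0^1|t-s|^{2d-1}\{s(1-s)\}^{-d}ds=\pi/\sin\pi d$ for $t\in[0,1]$ (see Norros et al., 1999). The function $h(u)=\int_0^uU=\mathbb E[B_H(u)\int_0^1w\,dB_H]$ has squared Cameron–Martin norm
$$\int_0^1w(s)\,ds=\frac{\Gamma(1-d)}{(1+2d)\Gamma(1+d)\Gamma(2-2d)}=\frac\kappa{\varkappa(d)}.$$
Since $h(u)=u$ on $[0,1]$ and $h\le0$ on $[-1,0]$, the function $(1+\eta)h/2$ lies in $O$. By the large deviation lower bound, the right side of (A.9) is at least
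$$\exp\{-(1+o(1))(1+\eta)^2y^{2K}/(8\varkappa(d))\}.$$
Letting $\eta\downarrow0$ proves the bound for $\hat k^{\mathrm{LS}}$.

**Step 3: $\varkappa(d)>1$.** Euler's products give
$$\varkappa(d)=\prod_{l\ge1}\frac{1-2d^2/\{l(l+d)\}}{(1-y_l)^2},\qquad y_l=\frac{d^2}{(l-1/2)^2}.$$
Each factor exceeds one, because $1-y_l/2>1-1/(2l)>(l-1/2)^2/\{l(l+d)\}$. ∎

## B Auxiliary Lemmas

Only Assumption 1 is used in this appendix. For a finitely supported real sequence $a$, let $\hat a(\omega)=\sum_ta_te^{it\omega}$. For a function $\varphi$ on $\mathbb R$, let $\hat\varphi(\lambda)=\int\varphi(t)e^{it\lambda}dt$.

Let $\varphi$ have compact support and bounded variation. Let $0\le w\le C|\omega|^\alpha$ with $w\sim c_w|\omega|^\alpha$ at zero, where $|\alpha|<1$. As $m\to\infty$,
$$m^{\alpha-1}\int_{-\pi}^\pi\Big|\sum_t\varphi(t/m)e^{it\omega}\Big|^2w(\omega)\,d\omega\to c_w\int_{\mathbb R}|\hat\varphi(\lambda)|^2|\lambda|^\alpha d\lambda.\tag{B.1}$$
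To see this, substitute $\omega=\lambda/m$. Summation by parts bounds the sum by $Cm\min(1,1/|\lambda|)$, so dominated convergence applies.

For $\varphi=1_{(0,1]}$, the last integral equals $2\pi/\{\Gamma(2-\alpha)\cos(\pi\alpha/2)\}$. Taking $w=1/f$ and $w=f$ gives
$$V(m)\sim\mathcal Im^{2K},\qquad \mathrm{Var}\Big(\sum_{t=1}^m\varepsilon_t\Big)\sim\sigma_*^2m^{2-2K},\qquad \sigma_*^2=\frac{2\pi c_0}{\Gamma(2+2d)\cos\pi d}.\tag{B.2}$$

For $a,v\in\mathbb R^n$ with $a^\top\mathbf 1=0$, we also have
$$2a^\top v-a^\top\Sigma a\ \le\ \|v\|^2\ \le\ v^\top\Sigma^{-1}v\ \le\ \frac1{4\pi^2}\int_{-\pi}^\pi\frac{|\hat v|^2}f\,d\omega.\tag{B.3}$$
The gap in the first inequality is exactly $(a-Qv)^\top\Sigma(a-Qv)$. The last inequality follows from $v^\top\Sigma^{-1}v=\sup_x(x^\top v)^2/x^\top\Sigma x$, Parseval's identity and the Cauchy–Schwarz inequality.

**Lemma B.1.**

*(i) $cn^{-1}I\le\Sigma_\theta\le Cn^{2\bar d}I$ for all $\theta\in\Theta$.*

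*(ii) If $|\theta-\theta'|\le(\log n)^{-2}$ and $\tau=C|\theta-\theta'|\log n$, then $(1-\tau)\Sigma_\theta\le\Sigma_{\theta'}\le(1+\tau)\Sigma_\theta$. Consequently, for any subspace $S$, the forms $q_\theta(x)=\min_{v\in S}(x-v)^\top\Sigma_\theta^{-1}(x-v)$ satisfy $|q_{\theta'}-q_\theta|\le2\tau q_\theta$. In particular,*
$$|v^\top(Q_{\theta'}-Q_\theta)w|\le2\tau\|v\|_\theta\|w\|_\theta.$$

**Proof.** We have $a^\top\Sigma_\theta a=\int|\hat a|^2f_\theta$, $\ \int|\hat a|^2=2\pi|a|^2$ and $|\hat a|^2\le n|a|^2$. Also $c|\omega|\le f_\theta\le C|\omega|^{-2\bar d}$. Splitting the integral at $|\omega|=1/n$ gives (i).

For (ii), Assumption 1 implies
$$|f_\theta-f_{\theta'}|\le C|\theta-\theta'|\,|\omega|^{-2\bar d}\log(2\pi/|\omega|).\tag{B.4}$$
Put $\omega_n=n^{-2/(1-2\bar d)}$. For $|\omega|>\omega_n$, Assumption 1(2) gives $|f_{\theta'}/f_\theta-1|\le C|\theta-\theta'|\log n$. Over $|\omega|\le\omega_n$, the integral of (B.4) is at most $C|\theta-\theta'|n^{-2}\log n$, while $|\hat a|^2\le Cn^2a^\top\Sigma_\theta a$ by (i). This proves the matrix inequality. Inversion, minimization over $S$ and polarization give the rest. ∎

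**Lemma B.2.** *For $1\le i,j\le n-1$ and $v\in\mathbb R^n$, the following hold.*

*(i) $\|s_i-s_j\|^2\le(s_i-s_j)^\top\Sigma^{-1}(s_i-s_j)\le V(|i-j|)\le C|i-j|^{2K}$. Moreover, $\|s_j\|\asymp N_j^K$ and $\|e_i-e_j\|\le C(|i-j|/N_j)^K$.*

*(ii) $1-\langle e_i,e_j\rangle^2\ge c\min(1,|i-j|/N_j)^{2K}$.*

*(iii) $\sum_J\max_{j\in J}\langle e_j,v\rangle^2\le C\|v\|^2$, where the sum is over all blocks $J$.*

**Proof.** The first chain in (i) follows from (B.2) and (B.3). Up to a sign and a multiple of $\mathbf 1$, the vector $s_j$ is the indicator of an interval of length $N_j$. Hence $\|s_j\|^2\le V(N_j)$.

For $1\le m\le N_j$, take $a=1_{(j,j+m]}-1_{(j-m,j]}$. Then $a^\top\mathbf 1=0$, $a^\top s_j=m$ and $a^\top\Sigma a\le Cm^{2-2K}$. Using the best multiple of $a$ in (B.3) gives $\|v\|^2\ge cm^{2K}$ whenever $a^\top v=m$. With $m=N_j$, this shows $\|s_j\|^2\ge cN_j^{2K}$. The inequality $\|e_i-e_j\|\le2\|s_i-s_j\|/\|s_j\|$ completes (i).

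For (ii), let $i\ne j$ and $m=\min(N_j,|i-j|)$. Then also $a^\top s_i=0$, so
$$\|s_j\|^2(1-\langle e_i,e_j\rangle^2)=\min_z\|s_j-zs_i\|^2\ge cm^{2K}.$$

For (iii), choose a point $j(J)$ in each block and put $m_J=N_{j(J)}$. Let $\psi(x)=\min(x^{1-K},x^{-K})$. At most two of the $m_J$ lie in any dyadic interval, so $\sum_J\psi(m_J\omega)\le C$ for all $\omega>0$. The Fourier transform of an interval of length $m$ is bounded by $\min(m,\pi/|\omega|)$. Thus (B.3), (i) and the Cauchy–Schwarz inequality give, for real $x_J$,
$$\Big\|\sum_Jx_Je_{j(J)}\Big\|^2\le C\int_0^\pi\Big\{\sum_J|x_J|\psi(m_J\omega)\Big\}^2\frac{d\omega}\omega\le C\sum_Jx_J^2\int_0^\infty\psi(m_J\omega)\frac{d\omega}\omega\le C\sum_Jx_J^2.$$
Duality gives (iii). ∎

**Lemma B.3.** *Let $i,j$ depend on $n$, with $m=|i-j|\ge1$ and $m/N_j\to0$. Then*
$$\|s_i-s_j\|^2\sim V(m),\qquad \langle s_i-s_j,e_j\rangle=o(m^K).$$
*If in addition $m\to\infty$ and $\varepsilon$ has the spectral density $g$ of Theorem 2.4, then $\mathrm{Var}\,Y(s_i-s_j)\sim V(m)$.*

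**Proof.** Shift the time index so that $s_i-s_j=\pm v$, where $v=1_{(0,m]}$. For finitely supported $a$, put $|a|_f^2=\int|\hat a|^2f$ and
$$\Psi(a)=2\sum_{t=1}^ma_t-|a|_f^2=V(m)-\int_{-\pi}^\pi\Big|\hat a-\frac{\hat v}{2\pi f}\Big|^2f\,d\omega.$$
Passing to a subsequence, assume that $m$ is constant or tends to infinity. Fix $\eta\in(0,1)$.

*A nearly optimal test vector.* We claim that there is $L$ such that, for large $n$, some $a$ supported in $[-Lm,Lm]$ satisfies
$$\Psi(a)\ge(1-\eta)V(m),\qquad \sum_t|a_t|\le Lm^{2K}.\tag{B.5}$$
For constant $m$, this holds because trigonometric polynomials are dense in $L^2(f)$. For $m\to\infty$, take $a_t=m^{2K-1}\varphi(t/m)$ with a real $\varphi\in C_c^\infty(\mathbb R)$. By (B.1),
$$\frac{\Psi(a)}{m^{2K}}\to\mathcal I-c_0\int_{\mathbb R}\Big|\hat\varphi(\lambda)-\frac{|\lambda|^{2d}\,\hat1_{(0,1]}(\lambda)}{2\pi c_0}\Big|^2|\lambda|^{-2d}d\lambda.$$
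Fourier transforms of $C_c^\infty$ functions are dense in the Schwartz space, and hence in $L^2(|\lambda|^{-2d}d\lambda)$. The last integral can thus be made arbitrarily small. In both cases the target is Hermitian symmetric, so real coefficients suffice. This proves (B.5), which also implies $|a|_f=O(m^K)$.

*Removing the two levels.* Let $\ell=\lfloor N_j/2\rfloor$. The intervals $(-\ell,0]$ and $(m,m+\ell]$ lie in the sample, on opposite sides of the jump of $s_j$. Subtract multiples of their indicators from $a$ to obtain a vector $a'$ whose entries sum to zero on each side of that jump. Then $a'^\top\mathbf 1=a'^\top s_j=0$ and $a'^\top v=a^\top v$. By (B.2) and (B.5),
$$|a'-a|_f\le CLm^{2K}\ell^{-K}=o(m^K).$$
Therefore (B.3) gives
$$(1-\eta-o(1))V(m)\le\Psi(a')\le\min_z\|v-zs_j\|^2=\|v\|^2-\langle v,e_j\rangle^2\le\|v\|^2\le V(m).$$
As $\eta$ is arbitrary, the first two claims follow.

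*The last claim.* The formula for the gap in (B.3) gives $|Qv-a|_f^2\le(\eta+o(1))V(m)$. Define $|\cdot|_g$ like $|\cdot|_f$. Then $|\cdot|_g\le C|\cdot|_f$, and $|a|_g\sim|a|_f$ by (B.1). Hence $|Qv|_g$ differs from $|Qv|_f=\|v\|$ by at most $(C\sqrt\eta+o(1))V(m)^{1/2}$. Since $\mathrm{Var}\,Y(v)=|Qv|_g^2$, the claim follows. ∎

**Lemma B.4.**

*(i) For $m>0$, $\ \mathbb E\max_{j\in W,\,|j-k|\le m}|G(j)-G(k)|\le C(m/N_k)^K$.*

*(ii) For each block $J$ and $x\ge1$, $\ \mathbb P(\max_J|G|>x)\le Cx^{1/K}e^{-x^2/2}$.*

**Proof.** Part (i) follows from Lemma B.2(i) and (A.1). For (ii), suppose that $2^l\le N_j<2^{l+1}$ on $J$. Split $J$ into at most $Cx^{1/K}$ intervals of diameter at most $2^lx^{-1/K}$. On each of them, (A.1) bounds the expected maxima of $G$ and $-G$ by $C/x$. Since $G(j)$ has unit variance, Borell's inequality bounds each exceedance probability by $\exp\{-(x-C/x)^2/2\}\le Ce^{-x^2/2}$ for large $x$. Enlarging $C$ covers all $x\ge1$. ∎

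**Lemma B.5.** *Let $\eta_n=(\log n)^{-1/2}$. With probability tending to one, simultaneously for all $j$ and all $\theta\in\Theta$ with $|\theta-\theta_0|\le(\log n)^{-2}$,*
$$T_\theta(j)=A\rho_j+G(j)+O(\eta_n^2A+\eta_n),$$
$$T_\theta(j)-T_\theta(k)=G(j)-G(k)-\{1+O(\eta_n^2)\}\frac{A\Delta_j^2}2+O(\eta_n\Delta_j).$$

**Proof.** For these $\theta$, Lemma B.1(ii) gives
$$|v^\top(Q_\theta-Q)w|\le C\eta_n^2\|v\|\,\|w\|.\tag{B.6}$$
Since $\|w\|^2\le w^\top\Sigma^{-1}w$, the variable $v^\top(Q_\theta-Q)\varepsilon$ has standard deviation at most $C\eta_n^2\|v\|$.

Apply a Gaussian union bound over an $n^{-2}$-net of these $\theta$, over all $j$, and over an orthonormal basis of $\mathrm{span}(s_j,s_k)$. By Lemma B.1(ii), passing from the net to all $\theta$ costs at most $Cn^{-2}(\log n)\|v\|\,\|\varepsilon\|$, and $\mathbb E\|\varepsilon\|^2\le Cn$. So, with probability tending to one, for all such $\theta$, all $j$ and all $v\in\mathrm{span}(s_j,s_k)$,
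$$|\langle v,\varepsilon\rangle_\theta-Y(v)|\le C\eta_n\|v\|,\qquad |Y(v)|\le C\eta_n^{-1}\|v\|.\tag{B.7}$$

Put $\beta_j=1/\|e_j\|_\theta=1+O(\eta_n^2)$. Then $T_\theta(j)=\beta_j\langle e_j,Ae_k+\varepsilon\rangle_\theta$. The first expansion follows from (B.6) and (B.7).

For the second, $\langle e_j-e_k,e_j+e_k\rangle=0$ implies
$$\big|\|e_j\|_\theta^2-\|e_k\|_\theta^2\big|=|(e_j-e_k)^\top(Q_\theta-Q)(e_j+e_k)|\le C\eta_n^2\Delta_j.$$
Thus $|\beta_j-\beta_k|\le C\eta_n^2\Delta_j$, and $D=\beta_je_j-\beta_ke_k$ satisfies $\|D-(e_j-e_k)\|\le C\eta_n^2\Delta_j$. By (B.7),
$$\langle D,\varepsilon\rangle_\theta=G(j)-G(k)+O(\eta_n\Delta_j).$$
The vectors $\beta_je_j$ and $\beta_ke_k$ have unit norm for $\|\cdot\|_\theta$, so
$$\langle D,Ae_k\rangle_\theta=-\frac{A\|D\|_\theta^2}{2\beta_k}=-\{1+O(\eta_n^2)\}\frac{A\Delta_j^2}2.$$
The sum of the last two displays is $T_\theta(j)-T_\theta(k)$. ∎
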